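\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\PQ}{\mathsf{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TCTL}{\mathrm{TeamCTL}}
\newcommand{\VAL}{\mathrm{VAL}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\esc}{\mathrm{esc}}
\newcommand{\fork}{\mathrm{fork}}
\newcommand{\lp}{\mathrm{loop}}
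\newcommand{\cell}{\mathrm{cell}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\shift}{\mathrm{shift}}
\newcommand{\phiU}{\varphi^{\mathsf U}_{\Sys}}
\newcommand{\phiG}{\varphi^{\mathsf G}_{\Sys}}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{rp{11.5cm}}\toprule
\textbf{Problem}:&#1\\ \textbf{Input}:&#2\\ \textbf{Question}:&#3\\
\bottomrule\end{tabular}\end{center}}

\title{The Decision Problem for CTL with Synchronous Team Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
TeamCTL evaluates the formulae of Computation Tree Logic on multisets of worlds that move in lockstep. Krebs, Meier, Virtema, and Zimmermann showed that its satisfiability and model checking problems are decidable, and left its validity problem open. We prove that validity is undecidable, in fact $\Pi^0_1$-complete, without any additional atom or connective. Hence the logic has no effective axiomatisation.

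If infinite Kripke structures are admitted, validity becomes $\Sigma^0_1$-complete, and we give a sound and complete calculus with five rules. The formulae valid in this sense are recursively inseparable from those with a finite countermodel. Thus the theorems of G\"odel, Church, and Trakhtenbrot all have counterparts for TeamCTL.

We also classify the extensions of TeamCTL by first-order definable atoms: satisfiability is either EXPTIME-complete or undecidable, according to a simple criterion. Finally, we prove the conjecture of Krebs et al.\ that classical reachability is not definable under team semantics.
\end{abstract}

\section{Introduction}

Many requirements on a system concern several executions together. It is one thing to demand that each of a collection of processes can reach a safe state, and another to demand that they can all be in a safe state at the same moment. Requirements that relate executions are known as hyperproperties~\cite{CS10}, and classical temporal logics do not capture them. Team semantics, which goes back to Hodges~\cite{Hod97} and V\"a\"an\"anen~\cite{Vaa07}, offers a way to express them without changing the syntax: a formula is evaluated on a whole collection of traces or states, called a team.

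To work with a specification language, one needs to know its laws. One wants to recognise a vacuous specification, or to show that two specifications say the same thing. The basic task of this kind is to decide validity. In classical logics, validity and satisfiability are dual. Team logics are usually not closed under negation, and there the two problems can be very different.

\paragraph{TeamCTL.}
The first temporal logic to receive a team semantics was CTL~\cite{KMV15}. We follow the account of Krebs, Meier, Virtema, and Zimmermann~\cite{KMVZ24}. A team is a multiset of worlds of a finite Kripke structure. A path quantifier selects a path for each member, and all members advance together. Krebs et al.\ prove that model checking for this logic, TeamCTL, is PSPACE-complete and that satisfiability is EXPTIME-complete. The second result holds because every satisfiable formula is satisfied by a team with one member, on which synchronicity plays no role.

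They leave open the problems for which this argument is not available~\cite[Section~10.2]{KMVZ24}. The first is validity. The second is satisfiability in the presence of atoms and connectives that are not downward closed, which they suggest may be undecidable. They also conjecture that no formula expresses that every member of the team can reach a world labelled $p$~\cite[Section~8]{KMVZ24}.

\paragraph{Our Contribution.}
We answer the two decidability questions and prove the conjecture. Figure~\ref{fig:overview} lists the complexity results.

Our main result is that validity for TeamCTL is $\Pi^0_1$-complete (Theorem~\ref{thm:main}). This holds whether or not teams are required to be finite, and the operators $\E\X$, $\A\X$, $\E\F$, and $\E\G$ suffice. So merely reading CTL synchronously on teams turns a decidable logic into one that cannot be axiomatised.

We then admit infinite Kripke structures. For classical CTL this makes no difference to validity. For TeamCTL it does: the valid formulae are now exactly those derivable in a small calculus (Theorem~\ref{thm:complete}). They form a $\Sigma^0_1$-complete set, which is recursively inseparable from the set of formulae with a finite countermodel (Theorem~\ref{thm:unrestricted}). The undecidability is therefore independent of any convention on the size of structures and teams. For formulae built with $\X$, $\F$, and $\G$, the two notions of validity are far apart. Validity is PSPACE-complete over arbitrary structures (Theorem~\ref{thm:xfg}) and undecidable over finite ones.

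For satisfiability we prove a dichotomy (Theorem~\ref{thm:dichotomy}). Call an atom \emph{tame} if its truth is inherited by subteams with at most one member. With tame atoms, satisfiability stays EXPTIME-complete. With any other first-order definable atom, or with the contradictory negation, it is undecidable. The dividing line is not downward closure: independence atoms are tame, whereas inclusion atoms are not. Lastly, we prove the conjecture on reachability (Theorem~\ref{thm:conjecture}) and show that it is undecidable whether a TeamCTL-formula defines a classical property (Corollary~\ref{cor:flat}).

The obstacle to a lower bound for validity is that countermodels are hard to control. There is no given structure that could supply a grid, and there is no negation with which to demand one. We place the tiling in the formula instead, namely in the moments at which its eventualities are fulfilled. Two disjuncts each describe a tiling. A countermodel can only exist if it compares the two at equal or adjacent cells and finds an error. The comparison rests on branching: two conflicting obligations can be sent to different successors only if they arise at the same world.

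\begin{figure}[t]
\centering\small
\begin{tabular}{llll}\toprule
Problem & Finite structures & Arbitrary structures & Reference\\\midrule
$\VAL$, classical CTL & EXPTIME & EXPTIME & \cite{FL79,EH85}\\
$\VAL$, TeamCTL & $\Pi^0_1$ & $\Sigma^0_1$ & Thms.~\ref{thm:main}, \ref{thm:unrestricted}\\
$\VAL$, TeamCTL with only $\X,\F,\G$ & $\Pi^0_1$ & PSPACE & Thms.~\ref{thm:main}, \ref{thm:xfg}\\\midrule
$\SAT$, TeamCTL & EXPTIME & EXPTIME & \cite{KMVZ24}\\
$\SAT$, $\TCTL(\D)$, all atoms tame & EXPTIME & EXPTIME & Thm.~\ref{thm:dichotomy}\\
$\SAT$, $\TCTL(\D)$, otherwise & $\Sigma^0_1$-hard & $\Sigma^0_1$-hard & Thm.~\ref{thm:dichotomy}\\
$\SAT$, $\TCTL({\sim})$ & $\Sigma^0_1$-hard & $\Sigma^0_1$-hard & Thm.~\ref{thm:dichotomy}\\\bottomrule
\end{tabular}
\caption{Validity and satisfiability. Here $\D$ is a finite set of first-order definable atoms. An entry that names only a class means completeness for that class.}
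\label{fig:overview}
\end{figure}

\paragraph{Related Work.}
Without until and release, validity is decidable even for much stronger team logics. It is NEXPTIME-complete for modal dependence logic~\cite{Vir17,Han19}, and decidable, though not elementary, for modal logic with the contradictory negation~\cite{Luc18}. Virtema~\cite{Vir17} decides validity by resolving a formula into classical formulae and using a disjunction property. Section~\ref{sec:instances} adapts this idea to temporal operators and multisets. Sano and Virtema~\cite{SV15} axiomatise modal dependence logics with rules that act inside a formula, as ours do. We know of no earlier complete calculus for a temporal team logic.

Undecidability has been shown for several extensions of temporal team logics. L\"uck~\cite{Luc20} proved that satisfiability and model checking for TeamLTL with the contradictory negation are equivalent to third-order arithmetic. Virtema et al.~\cite{VHFKY21} obtained undecidability from inclusion atoms and Boolean disjunction. Gutsfeld et al.~\cite{GMOV22} obtained it from Boolean disjunction and quantification over asynchronous schedules. One of their logics is also called TeamCTL, but it is evaluated on traces and differs from the one studied here. The last two papers use counter machines, as we do in Section~\ref{sec:extensions}.

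Outside team semantics, Chatterjee and Doyen~\cite{CD16} added synchronising operators to CTL. They solve model checking by means of powers of the transition relation and a powerset construction, and both tools reappear below. Checking a table by questioning two parties that cannot communicate is an idea from multi-player games and multi-prover proofs~\cite{PR79,FRS94}. The encoding of machines by tiles is due to Wang; see~\cite{BGG97}, which also covers the theorems of Church and Trakhtenbrot.

\section{Preliminaries}

\paragraph{Computability.}
The class $\Sigma^0_1$ consists of the recursively enumerable sets, and $\Pi^0_1$ consists of their complements. For these classes we use computable many-one reductions, and for PSPACE and EXPTIME polynomial-time ones. Consider deterministic Turing machines started on the empty tape. The set of machines that accept and the set of machines that reject are both $\Sigma^0_1$-complete. They are \emph{recursively inseparable}: no decidable set includes one and is disjoint from the other. The halting problem for deterministic two-counter machines started with empty counters is also $\Sigma^0_1$-complete~\cite{Min67}.

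\paragraph{Structures and Teams.}
A \emph{(Kripke) structure} is a triple $\K=(W,R,\eta)$, where $R\subseteq W\times W$ is left-total and $\eta$ assigns a set of propositions to each world. We say explicitly when $W$ is finite. Paths are infinite, and $\Pi(w)$ is the set of paths starting in $w$. We write $R^n(w)$ for the non-empty set of worlds reachable from $w$ in exactly $n$ steps.

A \emph{team} $T$ of $\K$ is a multiset of worlds. Formally, it is a set of pairs $(i,w)$ with distinct indices $i$ taken from a fixed infinite set. The pairs are the \emph{members} of $T$, and $(i,w)$ is a \emph{copy} of $w$. A function $f$ on $T$ is \emph{compatible} if $f(i,w)\in\Pi(w)$ for all members. It determines the teams
\[
T[f,n]\coloneqq\{\,(i,f(i,w)(n))\mid (i,w)\in T\,\}\qquad(n\in\N).
\]

\paragraph{Syntax and Semantics.}
With $\PQ\in\{\E,\A\}$, formulae are given by
\[
\varphi\Coloneqq p\mid\neg p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\PQ\X\varphi\mid\PQ[\varphi\U\varphi]\mid\PQ[\varphi\R\varphi].
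\]
We put $\top\coloneqq p\lor\neg p$, $\bot\coloneqq p\land\neg p$, $\PQ\F\varphi\coloneqq\PQ[\top\U\varphi]$, and $\PQ\G\varphi\coloneqq\PQ[\bot\R\varphi]$. We write $\PQ\X^n$ for $n$ repetitions of $\PQ\X$. A formula without $\U$ and $\R$ is \emph{modal}.

The team semantics is that of~\cite{KMVZ24}. In the last three clauses, $Q$ means ``some'' if $\PQ=\E$ and ``every'' if $\PQ=\A$.
\begin{center}
\begin{tabular}{lcp{10.2cm}}
$\K,T\models p$ &iff& $p\in\eta(w)$ for all $(i,w)\in T$,\\
$\K,T\models\neg p$ &iff& $p\notin\eta(w)$ for all $(i,w)\in T$,\\
$\K,T\models\varphi\land\psi$ &iff& $\K,T\models\varphi$ and $\K,T\models\psi$,\\
$\K,T\models\varphi\lor\psi$ &iff& $\K,T'\models\varphi$ and $\K,T\setminus T'\models\psi$ for some $T'\subseteq T$,\\
$\K,T\models\PQ\X\varphi$ &iff& $\K,T[f,1]\models\varphi$ for $Q$ compatible $f$,\\
$\K,T\models\PQ[\varphi\U\psi]$ &iff& for $Q$ compatible $f$ there is an $n$ such that $\K,T[f,n]\models\psi$ and $\K,T[f,m]\models\varphi$ for all $m<n$,\\
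$\K,T\models\PQ[\varphi\R\psi]$ &iff& for $Q$ compatible $f$ and all $n$, $\K,T[f,n]\models\psi$ or $\K,T[f,m]\models\varphi$ for some $m<n$.
\end{tabular}
\end{center}
We say that a team \emph{satisfies} a formula, and reserve the words \emph{true} and \emph{false} for the classical semantics at a single world. A formula is \emph{classically valid} if it is true at all worlds of all structures.

We use three basic properties from~\cite{KMVZ24}, whose inductive proofs do not need $W$ to be finite. The empty team satisfies every formula. Satisfaction passes to subteams (\emph{downward closure}). A team $\mset{w}$ satisfies exactly the formulae true at $w$ (\emph{singleton equivalence}).

We also use two classical facts. Satisfiability for CTL is EXPTIME-complete, and satisfiable formulae have finite models~\cite{FL79,EH85}. The classically valid modal formulae form the logic KD, which is PSPACE-complete, and every other modal formula is false at the root of a finitely branching tree~\cite{Lad77,BRV01}.

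The problem posed in~\cite{KMVZ24} is the following.
\problem{$\VAL(\TCTL)$.}{A formula $\varphi$.}{Is $\varphi$ satisfied by all teams of all finite structures?}
We call such formulae \emph{valid}. We also consider the unrestricted version.
\problem{$\VAL_\infty(\TCTL)$.}{A formula $\varphi$.}{Is $\varphi$ satisfied by all teams of all structures?}
We call these formulae \emph{$\infty$-valid}. A \emph{finite countermodel} to $\varphi$ is a finite team of a finite structure that does not satisfy $\varphi$.

\section{Instances of TeamCTL-Formulae}\label{sec:instances}

The members of a team interact only by having to agree on when an until is fulfilled or a release ends. If all these moments are fixed in advance, what remains is a property of single worlds.

Let $I$ be a non-empty initial segment of $\N$, possibly $\N$ itself. The \emph{sequence formula} $\PQ\langle\theta_i\rangle_{i\in I}$ is true at $w$ if for some ($\PQ=\E$) or every ($\PQ=\A$) path $\pi\in\Pi(w)$, each \emph{entry} $\theta_i$ is true at $\pi(i)$. A finite sequence formula $\PQ\langle\theta_0,\dots,\theta_n\rangle$ can be \emph{written out} equivalently as $\theta_0\land\PQ\X(\theta_1\land\PQ\X(\cdots\theta_n))$.

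\begin{definition}
The \emph{instances} of a formula are defined as follows, where the $\varphi_i$ and $\psi_i$ range independently over the instances of $\varphi$ and $\psi$.
\begin{itemize}
\item A literal is its own only instance.
\item The instances of $\varphi\land\psi$, $\varphi\lor\psi$, and $\PQ\X\varphi$ are $\varphi_0\land\psi_0$, $\varphi_0\lor\psi_0$, and $\PQ\X\varphi_0$, respectively.
\item The instances of $\PQ[\varphi\U\psi]$ are $\PQ\langle\varphi_0,\dots,\varphi_{n-1},\psi_n\rangle$ for $n\in\N$.
\item The instances of $\PQ[\varphi\R\psi]$ are $\PQ\langle\psi_0,\dots,\psi_{n-1},\psi_n\land\varphi_n\rangle$ for $n\in\N$, and $\PQ\langle\psi_0,\psi_1,\dots\rangle$.
\end{itemize}
The number $n$ is the \emph{horizon}. An instance is \emph{finite} if it contains no infinite sequence formula.
\end{definition}

An instance of $\PQ\F\psi$ with horizon $n$ is equivalent to $\PQ\X^n\psi_n$, and we treat it as such. An instance of $\PQ\G\psi$ with a finite horizon is false everywhere. A modal formula is its own only instance.

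\begin{lemma}\label{lem:sound}
If some instance of $\varphi$ is true at all worlds occurring in $T$, then $\K,T\models\varphi$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Literals and conjunctions are immediate. For an instance $\varphi_0\lor\psi_0$, split $T$ according to the truth of $\varphi_0$. For a temporal operator with $\PQ=\E$, let $f$ give each member a path that witnesses the instance. For $\PQ=\A$, let $f$ be any compatible function. Entry $i$ of the instance is then true at all worlds of $T[f,i]$, and in the case of $\PQ\X$ the operand is true at all worlds of $T[f,1]$. The induction hypothesis yields the semantic clause of the operator.
\end{proof}

The converse holds for teams with enough copies of each world. Let
\[
\mu_h(w)\coloneqq\begin{cases}(2\,|\Pi(w)|)^h&\text{if $\Pi(w)$ is finite,}\\ \aleph_0&\text{otherwise.}\end{cases}
\]
If $v$ is reachable from $w$, then $\mu_h(v)\le\mu_h(w)$.

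\begin{lemma}\label{lem:extract}
Let $\K$ be finitely branching, let $Y\subseteq W$, and let the syntax tree of $\varphi$ have height at most $h$. Suppose that $T$ contains at least $\mu_h(w)$ copies of each $w\in Y$, and that $\K,T\models\varphi$. Then some instance of $\varphi$ is true throughout $Y$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. The case of literals is clear. Otherwise $h\ge1$, and we write $\mu$ for $\mu_{h-1}$. For a conjunction, apply the induction hypothesis to both conjuncts. For a disjunction, let $T_1,T_2$ be the parts of a witnessing split. Let $Y_r$ be the set of $w\in Y$ with at least $\mu(w)$ copies in $T_r$. Then $Y=Y_1\cup Y_2$, and we take the disjunction of the instances obtained for $Y_1$ and $Y_2$.

Suppose that $\varphi$ starts with $\E$, and let $f$ be a witness. For each $w\in Y$ there is a path $\pi_w\in\Pi(w)$ such that each prefix of $\pi_w$ is a prefix of $f(i,w)$ for at least $\mu(w)$ copies $(i,w)$. If $\Pi(w)$ is finite, this is the pigeonhole principle. Otherwise we build $\pi_w$ step by step: by finite branching, a prefix followed by infinitely many copies has a one-step extension followed by infinitely many copies. Put $Y_n\coloneqq\{\pi_w(n)\mid w\in Y\}$.

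Suppose that $\varphi$ starts with $\A$. Choose a compatible $f$ such that, for each $w\in Y$, every finite path from $w$ is followed by at least $\mu(w)$ copies of $w$. If $\Pi(w)$ is finite, we distribute the copies over $\Pi(w)$. Otherwise we distribute infinitely many copies over countably many finite paths. Put $Y_n\coloneqq\bigcup_{w\in Y}R^n(w)$.

In both cases, $T[f,n]$ contains at least $\mu(v)$ copies of each $v\in Y_n$. So whenever $T[f,n]$ satisfies an operand of $\varphi$, an instance of that operand is true throughout $Y_n$. These instances combine to an instance of $\varphi$ that is true throughout $Y$. For an until, the horizon is the number given by the semantics. For a release, it is the least $n$ such that $T[f,n]$ satisfies the left operand, and the sequence is infinite if there is no such $n$.
\end{proof}

We will want eventualities that start at different times to end at the same time. A \emph{clock} for $\K$ is a finite or infinite sequence $n_0,n_1,\dots$ of natural numbers with $R^{n_t}=R^{1+n_{t+1}}$ for consecutive terms. Along any path $w_0w_1\cdots$ it gives
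\begin{equation}\label{eq:clock}
R^{n_0}(w_0)\supseteq R^{n_1}(w_1)\supseteq R^{n_2}(w_2)\supseteq\cdots.
\end{equation}

\begin{lemma}\label{lem:clock}
Every structure has clocks of every finite length. Every finite structure has an infinite clock.
\end{lemma}
\begin{proof}
The sequence $B,B-1,\dots,0$ is always a clock. If $W$ is finite, the positive powers of $R$ form a finite semigroup, so $R^L=R^{2L}$ for some $L\ge1$. Then $R^a=R^b$ whenever $a,b\ge L$ and $a\equiv b\pmod L$. Choose $n_t$ with $L\le n_t<2L$ and $n_t\equiv-t\pmod L$.
\end{proof}

\begin{example}\label{ex:recurrence}
The formula $\E\F(\neg p\lor\E\G\,\E\F p)$ is valid. Given a finite structure, take $L$ and $n_t$ as above, and consider the instance $\E\X^L(\neg p\lor\E\langle\E\X^{n_t}p\rangle_{t\in\N})$. It is true at $w$ if $p$ fails somewhere in $R^L(w)$. Otherwise $p$ holds throughout $R^L(w)=R^{2L}(w)$, and the instance is true at $w$ by~\eqref{eq:clock}. We will see in Section~\ref{sec:infty} that this formula is not $\infty$-valid.
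\end{example}

\section{Validity over Finite Structures}

We first set up a tiling problem, then reduce it to validity, and finally prove the matching upper bound. The reduction comes in two variants. The second one is used in Section~\ref{sec:infty}.

\subsection{Tiling Systems}

A \emph{tiling system} $\Sys=(S,s_0,H,V,F_1,F_2)$ has a finite set $S$ of tiles, an initial tile $s_0$, relations $H,V\subseteq S\times S$, and sets $F_1,F_2\subseteq S$. We require that tiles related by $V$ agree on membership in $F_2$.

An \emph{array} is a map into $S$ from a set of \emph{cells} of the form $\{(i,j)\mid i\in I,\ j\in J_i\}$, where $I$ and all $J_i$ are non-empty initial segments of $\N$. The cell $(i,j)$ lies in row $i$. It is \emph{$1$-final} if $i=\max I$, and \emph{$2$-final} if $j=\max J_i$. A \emph{solution} of $\Sys$ is an array $\tau$ with a domain of the form $I\times J$ such that
\begin{itemize}
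\item $\tau(0,0)=s_0$,
\item every $r$-final cell carries a tile from $F_r$, for $r\in\{1,2\}$, and
\item $(\tau(i,j),\tau(i,j+1))\in H$ and $(\tau(i,j),\tau(i+1,j))\in V$ whenever the cells exist.
\end{itemize}
The next lemma is the usual encoding of Turing machines, adjusted to these conventions.

\begin{lemma}\label{lem:tm}
From a deterministic Turing machine $M$ one can compute a tiling system $\Sys_M$ with the following properties.
\begin{enumerate}
\item If $M$ rejects, then $\Sys_M$ has no solution.
\item If $M$ does not reject, then $\Sys_M$ has a solution with domain $\N\times\N$.
\item $\Sys_M$ has a finite solution if and only if $M$ accepts.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $M$ starts in state $q_0$ on the first cell of the tape ${\vdash}\square\square\cdots$. It never changes the marker $\vdash$, writes it elsewhere, or moves left from it. Its transition function $\delta$ is defined except in the states $q_{\mathrm{acc}}$ and $q_{\mathrm{rej}}$. A tile is a quadruple (left, bottom, right, top) of colours, and $H$ and $V$ say that touching colours match. With $a,b$ ranging over tape symbols and $\dashv$ a new symbol, the tiles are these.
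\begin{center}
\begin{tabular}{ll}
first row: & $s_0=(-,\bullet,\ast,(q_0,\vdash))$,\quad $(\ast,\bullet,\ast,\square)$,\quad $(\ast,\bullet,\bullet,\dashv)$\\
no change: & $(-,a,-,a)$,\quad $(-,\dashv,\bullet,\dashv)$\\
head leaves: & $(-,(q,a),\overrightarrow{q'},b)$ if $\delta(q,a)=(q',b,\mathrm{right})$,\\
 & $(\overleftarrow{q'},(q,a),-,b)$ if $\delta(q,a)=(q',b,\mathrm{left})$\\
head arrives: & $(\overrightarrow{q},a,-,(q,a))$ if $a\neq{\vdash}$,\quad $(-,a,\overleftarrow{q},(q,a))$\\
head vanishes: & $(-,(q_{\mathrm{acc}},a),-,a)$
\end{tabular}
\end{center}
Let $F_1$ consist of the tiles whose top colour contains no state, and $F_2$ of those with top colour $\dashv$. Tiles related by $V$ then agree on $F_2$.

In a solution, the top colours of row $0$ spell the initial configuration, cut off by $\dashv$ if $J$ is finite. An arrow on a tile has to be matched by a neighbouring tile, since none can occur on the left side of column $0$ or in a last column. By induction, the top colours of row $i$ therefore spell the $i$-th configuration, head included, up to the step at which $M$ halts. None of these rows can be the last one. No row fits on top of a rejecting configuration. This proves (1) and the ``only if'' part of (3).

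If $M$ does not reject, its computation gives a solution on $\N\times\N$, continued by unchanged rows once the head has vanished. If $M$ accepts after $n$ steps, it also gives a solution on $\{0,\dots,n+1\}^2$, with $\dashv$ in the last column.
\end{proof}

Our formula will describe two arrays and compare one with the other. For a cell $c=(i,j)$ put
\[
x(c)\coloneqq i,\qquad y(c)\coloneqq i+j+2.
\]
The \emph{offset} of $(c,c')$ is $(x(c)-x(c'),\,y(c)-y(c'))$. The offsets $(0,0)$, $(0,1)$, and $(1,1)$ mean that $c=c'$, $c=c'+(0,1)$, and $c=c'+(1,0)$, respectively. Let $\Delta$ be the set of these three offsets. Let $C_{0,0}$ be equality on $S$, and let $C_{0,1}\coloneqq H$ and $C_{1,1}\coloneqq V$.

\begin{definition}
Let $\sigma,\sigma'$ be arrays with $\sigma(c)=s$ and $\sigma'(c')=s'$. The pair $(\sigma,\sigma')$ has a \emph{defect} at $(c,c')$ if one of the following holds.
\begin{itemize}
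\item[(D1)] $c=c'=(0,0)$ and $s\ne s_0$.
\item[(D2)] $c=c'$ and, for some $r$, this cell is $r$-final in $\sigma$ and $s\notin F_r$, or it is $r$-final in $\sigma'$ and $s'\notin F_r$.
\item[(D3)] $(c,c')$ has an offset $(d,e)\in\Delta$ and $(s',s)\notin C_{d,e}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:defect}\leavevmode
\begin{enumerate}
\item If $(\sigma,\sigma')$ has no defect, then some restriction of $\sigma$ is a solution.
\item If $\Sys$ has no solution, then there is an $n$ such that every pair of arrays has a defect at some $(c,c')$ with $y(c)\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The arrays agree on their common domain. Their restriction $\tau$ to this domain is an array, say with row set $I$. A cell that is $r$-final in $\tau$ is $r$-final in $\sigma$ or in $\sigma'$. So $\tau$ meets the three conditions on solutions, although its rows may differ in length.

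Let $J\coloneqq\{0,\dots,L\}$ for the least $L$ with $\tau(0,L)\in F_2$. If there is no such $L$, then row $0$ is infinite, and we let $J\coloneqq\N$. We claim that, for all $i\in I$ and $j\in J$, the tile $\tau(i,j)$ is defined and lies in $F_2$ exactly if $j=\max J$. This is true for $i=0$. Assume it for $i$, and let $i+1\in I$. Then $\tau(i+1,0)$ is defined. If $\tau(i+1,j)$ is defined with $j\in J$, it agrees with $\tau(i,j)$ on $F_2$. So unless $j=\max J$, the cell is not $2$-final, and $\tau(i+1,j+1)$ is defined. This proves the claim, and the restriction of $\tau$ to $I\times J$ is a solution.

(2) The arrays form a closed subset of the compact product space $(S\cup\{\text{undefined}\})^{\N\times\N}$. Having a defect at a given $(c,c')$ depends on finitely many coordinates, so it defines an open set of pairs of arrays. By (1) these sets cover all pairs. Hence finitely many of them do.
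\end{proof}

\subsection{The Lower Bound}

Fix a tiling system $\Sys$ with $S=\{0,\dots,k-1\}$. We use the propositions $p_1,p_2,u,u'$ and the \emph{flags} $m_r,m'_r,z_r,q_{r,0},q_{r,1}$ for $r\in\{1,2\}$. Put
\[
\esc(p)\coloneqq\E\F\neg p,\qquad \fork(p)\coloneqq\A\X\,\E\F\neg p.
\]
We define two formulae $\phiG$ and $\phiU$. They differ only in the meaning of the abbreviation
\[
\lp(m,\beta)\coloneqq
\begin{cases}
\E\G(\beta\lor\esc(m))&\text{in }\phiG,\\
\E[(\beta\lor\esc(m))\U\beta]&\text{in }\phiU.
\end{cases}
\]
Both are given by
\[
\lp(m_1,\row)\lor\lp(m'_1,\row')\lor\fork(z_1)\lor\E\X^2\fork(z_2)\lor\E\F\rho,
\]
where
\begin{align*}
\row&\coloneqq\fork(p_1)\lor\E\X^2\,\lp(m_2,\cell),\\
\cell&\coloneqq\fork(p_2)\lor\esc(u),\\
\row'&\coloneqq\fork(q_{1,0})\lor\E\X\,\fork(q_{1,1})\lor\E\X^2\,\lp(m'_2,\cell'),\\
\cell'&\coloneqq\fork(q_{2,0})\lor\E\X\,\fork(q_{2,1})\lor\esc(u'),\\
\rho&\coloneqq p_1\land p_2\land\bigvee_{s,s'\in S}\bigl(\A\X^{s}u\land\A\X^{s'}u'\land\kappa_{s,s'}\bigr).
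\end{align*}
Here $\kappa_{s,s'}$ is the conjunction of the following clauses, which correspond to the three kinds of defect.
\begin{itemize}
\item[(K1)] $q_{1,0}\lor q_{2,0}\lor z_1\lor z_2$, if $s\neq s_0$.
\item[(K2)] $m_r$, for each $r$ with $s\notin F_r$; and $m'_r$, for each $r$ with $s'\notin F_r$.
\item[(K3)] $q_{1,d}\lor q_{2,e}$, for each $(d,e)\in\Delta$ with $(s',s)\notin C_{d,e}$.
\end{itemize}

For $\phiG$ we only consider instances in which every loop is an infinite sequence. Nothing is lost, since an instance of $\E\G$ with a finite horizon is false everywhere, and replacing it by an infinite one preserves truth. In both variants, then, an instance of $\lp(m,\beta)$ is a formula $\E\langle\theta_i\rangle_{i\in I}$. Its last entry, if it has one, is an instance of $\beta$. All other entries are instances of $\beta\lor\esc(m)$.

An instance of the whole formula has two \emph{outer} loops, and each of their entries contains an \emph{inner} loop. Entry $j$ of the inner loop within entry $i$ of an outer loop \emph{belongs to} the cell $c=(i,j)$. The outer entry is evaluated $x(c)$ steps from the starting world, and the inner entry $y(c)$ steps from it.

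The idea is as follows. Imagine that all eventualities end at a common deadline. To make $\esc(p)$ false at a world, a countermodel must put $p$ on all its descendants at the deadline. To make $\fork(p)$ false, it must do this below one successor. To make the loops false, it must select a cell on the unprimed side and a cell on the primed side. Each side answers with a tile by letting $\esc(u)$ or $\esc(u')$ overshoot the deadline by that many steps, and $\rho$ reads the answers. To violate a clause (K3), the countermodel has to keep two flags away from $p_1$ and $p_2$. It can do so only by placing their forks at the same worlds, and this fixes the offset of the two cells.

\begin{lemma}\label{lem:tiling-to-valid}\leavevmode
\begin{enumerate}
\item If $\Sys$ has a solution with domain $\N\times\N$, then $\phiG$ is valid.
\item If $\Sys$ has a finite solution, then $\phiU$ is $\infty$-valid.
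\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau\colon I\times J\to S$ be the solution, and let $\K$ be a structure, finite in case (1). By Lemma~\ref{lem:clock}, choose a clock $(n_t)$ that is infinite in case (1), and defined for all $t\le\max I+\max J+4$ in case (2).

Define an instance $\theta$ as follows. The outer loops have index set $I$ and the inner loops have index set $J$. Each occurrence of $\E\F$ is now evaluated a definite number $t$ of steps from the starting world, and we give it horizon $n_t$. The only exceptions are $\esc(u)$ and $\esc(u')$ in the entries belonging to a cell $c$, which get horizon $n_{y(c)}+\tau(c)$. By Lemma~\ref{lem:sound} it suffices to show that $\theta$ is true at every world. Suppose that it is false at $w_0$.

\emph{Choosing a path.}
Consider any path $w_0w_1\cdots$. As the unprimed outer loop is false at $w_0$, there is a least $i\in I$ such that its entry $i$ is false at $w_i$. The inner loop of that entry is then false at $w_{i+2}$. So there is a least $j\in J$ such that its entry $j$ is false at $w_{i+j+2}$. Put $c\coloneqq(i,j)$, $x\coloneqq x(c)$, and $y\coloneqq y(c)$. Define $c',x',y'$ in the same way from the primed loops. We say that the following propositions are \emph{requested} at time $t$.
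\begin{center}
\begin{tabular}{ll}
high priority: & $p_1$ if $t=x$;\quad $p_2$ if $t=y$\\
medium priority: & $q_{1,d}$ if $t=x'+d$;\quad $q_{2,e}$ if $t=y'+e$\quad ($d,e\in\{0,1\}$)\\
low priority: & $z_1$ if $t=0$;\quad $z_2$ if $t=2$
\end{tabular}
\end{center}
Since $y\ge x+2$ and $y'\ge x'+2$, there is at most one request of each priority at any time. If $p$ is requested at time $t$, then the corresponding instance $\A\X\,\E\X^{n_{t+1}}\neg p$ of $\fork(p)$ is false at $w_t$. So $w_t$ has a successor $v$ such that $p$ holds throughout $R^{n_{t+1}}(v)$.

The requests at time $t$ depend only on $w_0,\dots,w_t$. We can therefore construct the path step by step, always \emph{granting} the request of highest priority by taking such a successor as $w_{t+1}$. If nothing is requested, we take any successor.

Let $t^*\coloneqq\max(y+1,y'+2)$, which is later than all requests, and pick $\ell\in R^{n_{t^*}}(w_{t^*})$. By~\eqref{eq:clock}, $\ell\in R^{n_t}(w_t)$ for all $t\le t^*$. In particular, every granted proposition holds at $\ell$.

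\emph{The formula $\rho$ is true at $\ell$.}
Both $p_1$ and $p_2$ were granted. Let $s\coloneqq\tau(c)$ and $s'\coloneqq\tau(c')$. The instance $\E\X^{n_y+s}\neg u$ is false at $w_y$, so $\A\X^su$ is true at $\ell$. Likewise $\A\X^{s'}u'$ is true at $\ell$. It remains to check the clauses of $\kappa_{s,s'}$.

(K2) If $s\notin F_r$, then $c$ is not $r$-final. So the false entry at time $x$ (for $r=1$) or $y$ (for $r=2$) has a disjunct $\esc(m_r)$. Hence $m_r$ holds at $\ell$. The same argument applies to $m'_r$.

(K3) Suppose that $q_{1,d}$ and $q_{2,e}$ both fail at $\ell$, where $(d,e)\in\Delta$. Neither was granted, so both $x'+d$ and $y'+e$ lie in $\{x,y\}$. As $x'+d<y'+e$, we get $x=x'+d$ and $y=y'+e$. So $(c,c')$ has offset $(d,e)$, and $(s',s)\in C_{d,e}$ because $\tau$ is a solution. Thus $q_{1,d}\lor q_{2,e}$ is not a clause of $\kappa_{s,s'}$.

(K1) Suppose that $q_{1,0},q_{2,0},z_1,z_2$ all fail at $\ell$. As before, $x=x'$ and $y=y'$. Since $z_1$ and $z_2$ were not granted, both $0$ and $2$ lie in $\{x,x+1,y,y+1\}$. This forces $x=0$ and then $y=2$. So $c=(0,0)$ and $s=s_0$, and the clause (K1) is absent.

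Thus $\rho$ is true at $\ell\in R^{n_0}(w_0)$. The last disjunct of $\theta$ is therefore true at $w_0$, a contradiction.
\end{proof}

For the converse we must deal with all instances, including those whose horizons follow no clock. Let $\theta$ be an instance of $\phiG$ or $\phiU$, and let $N$ be the horizon of $\E\F\rho$ in it. For each cell $c$ to which an unprimed entry belongs, let $n(c)$ be the horizon of $\esc(u)$ in that entry, and put
\[
\sigma_\theta(c)\coloneqq(y(c)+n(c)-N)\bmod k.
\]
This defines an array. Define $\sigma'_\theta$ in the same way from the primed entries and $\esc(u')$.

A \emph{test structure} has the following parameters: numbers $x\geq0$ and $y\ge x+2$, a set $Z$ of flags, and residues $g,g'$ modulo $k$. It is shown in Figure~\ref{fig:test}. Its \emph{main path} runs from the root $w_0$ through $w_1,\dots,w_{y+k}$ and then returns to $w_{y+1}$. For every $n\in\N$ we write $w_n$ for the world at position $n$ of this path. There are two further worlds $a_1,a_2$ with self-loops, and edges from $w_x$ to $a_1$ and from $w_y$ to $a_2$. The labels are as follows.
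\begin{itemize}
\item The world $a_r$ carries all the propositions listed above except $p_r$.
\item The world $w_n$ carries $p_1$, $p_2$, and all flags outside $Z$. It carries $u$ iff $n\equiv g$, and $u'$ iff $n\equiv g'$, modulo $k$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.2cm,>=stealth,thick]
\node (w0) at (0,0) {$w_0$};
\node (wx) at (1,0) {$w_x$};
\node (wx1) at (2,0) {$w_{x+1}$};
\node (wy) at (3.2,0) {$w_y$};
\node (wy1) at (4.2,0) {$w_{y+1}$};
\node (wk) at (5.6,0) {$w_{y+k}$};
\node (a1) at (1,-1) {$a_1$};
\node (a2) at (3.2,-1) {$a_2$};
\draw[->,dotted] (w0)--(wx);
\draw[->] (wx)--(wx1);
\draw[->,dotted] (wx1)--(wy);
\draw[->] (wy)--(wy1);
\draw[->,dotted] (wy1)--(wk);
\draw[->] (wk) to[bend right=35] (wy1);
\draw[->] (wx)--(a1);
\draw[->] (wy)--(a2);
\path[->] (a1) edge[loop right] (a1);
\path[->] (a2) edge[loop right] (a2);
\end{tikzpicture}
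\caption{A test structure. The proposition $p_r$ fails only at $a_r$. The flags in $Z$ fail exactly on the main path.}
\label{fig:test}
\end{figure}

\begin{lemma}\label{lem:test}
If $(\sigma_\theta,\sigma'_\theta)$ has a defect at $(c,c')$, then $\theta$ is false at the root of a test structure with $x=x(c)$ and $y=y(c)$.
\end{lemma}
\begin{proof}
Let $s\coloneqq\sigma_\theta(c)$ and $s'\coloneqq\sigma'_\theta(c')$. Let $(d,e)\in\Delta$ be the offset of $(c,c')$, and put $x'\coloneqq x-d$ and $y'\coloneqq y-e$. A defect of kind (D1), (D2), or (D3) gives a corresponding clause (K1), (K2), or (K3) of $\kappa_{s,s'}$. Let $Z$ be the set of flags in this one clause. Let $g\equiv N+s$ and $g'\equiv N+s'$. We show that all five disjuncts of $\theta$ are false at $w_0$.

\emph{The disjunct $\E\F\rho$.}
The set $R^N(w_0)$ is contained in $\{w_N,a_1,a_2\}$, and $\rho$ is false at $a_r$ because $p_r$ is. Suppose that $\A\X^tu\land\A\X^{t'}u'$ is true at $w_N$ for some $t,t'\in S$. Then $w_{N+t}$ carries $u$ and $w_{N+t'}$ carries $u'$, so $(t,t')=(s,s')$. But $\kappa_{s,s'}$ is false at $w_N$ by the choice of $Z$. Hence $\rho$ is false at $w_N$.

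\emph{Flags.}
A flag $p\notin Z$ holds everywhere, so all instances of $\esc(p)$ and $\fork(p)$ are false everywhere. For an arbitrary flag $p$, all instances of $\fork(p)$ are false at $w_x$, $w_y$, and $a_1$, since each of these worlds has $a_1$ or $a_2$ as a successor. If $Z$ contains $m_r$ or $m'_r$, then the cell is $r$-final on that side, and the entry used below has no disjunct for this flag. We may therefore ignore the disjuncts $\esc(m_r)$ and $\esc(m'_r)$ in these entries.

\emph{The disjuncts for $z_1$ and $z_2$.}
If these flags lie in $Z$, then $x=0$ and $y=2$. Thus $w_0=w_x$ and $R^2(w_0)=\{w_y,a_1\}$, so both disjuncts are false at $w_0$.

\emph{The unprimed loop.}
Consider the inner entry belonging to $c$ at the world $w_y$. Its disjunct $\fork(p_2)$ is false, since $p_2$ holds at all worlds reachable from $w_{y+1}$. Its disjunct $\esc(u)$ is false, since $y+n(c)\equiv g$ and $a_2$ carries $u$. So this entry is false at $w_y$. Every path from $w_{x+2}$ reaches $w_y$ after $y-x-2$ steps, which is the index of the entry. Hence the inner loop is false at $w_{x+2}$. It is also false at $a_1$, because $a_1$ carries $p_2$, $u$, and $m_2$.

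Now $R^2(w_x)=\{w_{x+2},a_1\}$. Moreover, $\fork(p_1)$ is false at $w_x$, since $p_1$ holds at all worlds reachable from $w_{x+1}$. So entry $x$ of the outer loop is false at $w_x$. Every path from $w_0$ is at $w_x$ after $x$ steps, and thus the outer loop is false at $w_0$.

\emph{The primed loop.}
We have $x'\le x<x'+2\le y'\le y$, and the structure branches only at $w_x$ and $w_y$. Therefore
\[
R^d(w_{x'})=\{w_x\},\qquad R^e(w_{y'})=\{w_y\},\qquad R^2(w_{x'})=\{w_{x'+2},a_1\}.
\]
Among the four flags $q_{r,b}$, only $q_{1,d}$ and $q_{2,e}$ can lie in $Z$. By the first two equations, both fork disjuncts of $\row'$ are false at $w_{x'}$, and both fork disjuncts of $\cell'$ are false at $w_{y'}$. In the entry belonging to $c'$, the disjunct $\esc(u')$ is false at $w_{y'}$ by the choice of $g'$. So this entry is false at $w_{y'}$, which every path from $w_{x'+2}$ reaches after $y'-x'-2$ steps. Hence the inner loop is false at $w_{x'+2}$. It is false at $a_1$ as well, because $a_1$ carries $u'$ and all flags. By the third equation, entry $x'$ of the outer loop is false at $w_{x'}$. Every path from $w_0$ is at $w_{x'}$ after $x'$ steps, so the outer loop is false at $w_0$.
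\end{proof}

\begin{lemma}\label{lem:valid-to-tiling}\leavevmode
\begin{enumerate}
\item If $\Sys$ has no solution, then $\phiG$ and $\phiU$ have finite countermodels.
\item If $\phiU$ is $\infty$-valid, then $\Sys$ has a finite solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be the height of the formula in question. Exactly three paths start at the root of a test structure.

(1) Take $n$ from Lemma~\ref{lem:defect}(2). Let $\K$ be the disjoint union of the finitely many test structures with $y\le n$, and let $T$ consist of $6^h$ copies of each root. If $T$ satisfied the formula, Lemma~\ref{lem:extract} would give an instance $\theta$ that is true at all roots. But $(\sigma_\theta,\sigma'_\theta)$ has a defect with $y(c)\le n$, contradicting Lemma~\ref{lem:test}.

(2) Apply Lemma~\ref{lem:extract} in the same way to the disjoint union of all test structures. By Lemma~\ref{lem:test}, the arrays of the resulting instance have no defect. They are finite, since every instance of an until is a finite sequence. Lemma~\ref{lem:defect}(1) gives a finite solution.
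\end{proof}

\subsection{The Upper Bound}

A finite structure has infinitely many teams, some of them infinite. The next lemma checks them all at once.

\begin{lemma}\label{lem:allteams}
Given a finite structure $\K$, a set $Y\subseteq W$, and a formula $\varphi$, it is decidable whether $\varphi$ is satisfied by all teams whose worlds lie in $Y$.
\end{lemma}
\begin{proof}
Let $\mathcal Y(\varphi)$ be the family of subsets of $W$ throughout which some instance of $\varphi$ is true. By Lemmas~\ref{lem:sound} and~\ref{lem:extract}, we have to decide whether $Y\in\mathcal Y(\varphi)$. We compute $\mathcal Y$ by recursion. Literals are immediate, and
\[
\mathcal Y(\alpha\land\beta)=\mathcal Y(\alpha)\cap\mathcal Y(\beta),\qquad
\mathcal Y(\alpha\lor\beta)=\{Y_1\cup Y_2\mid Y_1\in\mathcal Y(\alpha),\,Y_2\in\mathcal Y(\beta)\}.
\]
Write $Y\to_\E Y'$ if each world of $Y$ has a successor in $Y'$. Write $Y\to_\A Y'$ if all successors of worlds of $Y$ lie in $Y'$. Then:
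\begin{itemize}
\item $Y_0\in\mathcal Y(\PQ\X\alpha)$ iff $Y_0\to_\PQ Y_1$ for some $Y_1\in\mathcal Y(\alpha)$.
\item $Y_0\in\mathcal Y(\PQ[\alpha\U\beta])$ iff there is a chain $Y_0\to_\PQ\dots\to_\PQ Y_n$ with $Y_n\in\mathcal Y(\beta)$ and $Y_i\in\mathcal Y(\alpha)$ for all $i<n$.
\item $Y_0\in\mathcal Y(\PQ[\alpha\R\beta])$ iff there is a chain $Y_0\to_\PQ Y_1\to_\PQ\cdots$ within $\mathcal Y(\beta)$ that is infinite or ends in $\mathcal Y(\alpha)$.
\end{itemize}
Indeed, an instance yields a chain if we let $Y_i$ consist of the $i$-th worlds of the witnessing paths (for $\E$) or of all paths (for $\A$). A chain yields an instance if we choose a suitable entry for each $Y_i$. The existence of these chains is decidable, as they are paths in a finite graph.
\end{proof}

\begin{theorem}\label{thm:main}
$\VAL(\TCTL)$ is $\Pi^0_1$-complete. This remains true if only finite teams are considered, and if the temporal operators are restricted to $\E\X$, $\A\X$, $\E\F$, and $\E\G$.
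\end{theorem}
\begin{proof}
To enumerate the formulae that are not valid, run through all finite structures and apply Lemma~\ref{lem:allteams} with $Y=W$. For the variant with finite teams, run through these teams as well and use the decidability of model checking~\cite{KMVZ24}.

For hardness, let $M$ be a Turing machine and $\Sys=\Sys_M$. If $M$ does not reject, then $\phiG$ is valid by Lemmas~\ref{lem:tm} and~\ref{lem:tiling-to-valid}. If $M$ rejects, then $\phiG$ has a finite countermodel by Lemmas~\ref{lem:tm} and~\ref{lem:valid-to-tiling}.
\end{proof}

\begin{corollary}
No proof system with a recursively enumerable set of theorems is sound and complete for TeamCTL over finite structures. Entailment and equivalence of TeamCTL-formulae are undecidable.
\end{corollary}
\begin{proof}
A $\Pi^0_1$-hard set is not recursively enumerable. A formula is valid iff it is entailed by $\top$ iff it is equivalent to $\top$.
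\end{proof}

\section{Validity over Arbitrary Structures}\label{sec:infty}

The proof that $\phiG$ is valid used an infinite clock, which an infinite structure need not have. We now show that, over arbitrary structures, a release that never ends contributes to validity only if its right operand is $\infty$-valid by itself.

\subsection{A Complete Calculus}

A \emph{context} $C(\cdot)$ is a formula with one hole in place of a subformula. The \emph{axioms} of our calculus are the classically valid modal formulae, which form a decidable set. The \emph{rules} are as follows, for all contexts $C$ and $\PQ\in\{\E,\A\}$.
\begin{gather*}
\frac{C(\beta)}{C(\PQ[\alpha\U\beta])}\ \text{(U1)}\qquad
\frac{C(\alpha\land\PQ\X\,\PQ[\alpha\U\beta])}{C(\PQ[\alpha\U\beta])}\ \text{(U2)}\\[1ex]
\frac{C(\beta\land\alpha)}{C(\PQ[\alpha\R\beta])}\ \text{(R1)}\qquad
\frac{C(\beta\land\PQ\X\,\PQ[\alpha\R\beta])}{C(\PQ[\alpha\R\beta])}\ \text{(R2)}\qquad
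\frac{\beta\qquad C(\top)}{C(\PQ[\alpha\R\beta])}\ \text{(R3)}
\end{gather*}
Unlike the usual calculi for classical CTL, this one contains no induction principle.

\begin{lemma}\label{lem:calcsound}
Every derivable formula is $\infty$-valid.
\end{lemma}
\begin{proof}
The axioms are $\infty$-valid by Lemma~\ref{lem:sound}. All connectives are monotone. So it suffices to see that, in each rule, a team satisfying the content of the hole in the premise also satisfies its content in the conclusion. This is immediate for (U1) and (R1). For (U2) and (R2), prefix the first step to each witnessing path if $\PQ=\E$, and remove the first step from each given path if $\PQ=\A$. For (R3), if $\beta$ is $\infty$-valid then so is $\PQ[\alpha\R\beta]$.
\end{proof}

Let $\theta$ be an instance of $\varphi$. Writing out its finite sequence formulae puts $\theta$ in the form $\chi(\gamma_1,\dots,\gamma_m)$. Here $\chi$ is a modal formula with $m$ holes, and the $\gamma_l$ are the outermost infinite sequence formulae. Each $\gamma_l$ is an instance of a subformula $\PQ[\alpha\R\beta]$ of $\varphi$. Call $\gamma_l$ \emph{good} if $\beta$ is derivable, and \emph{bad} otherwise. We obtain a modal formula $\theta^\circ$ by replacing each good $\gamma_l$ by $\top$, and each bad $\gamma_l$ by a fixed finite instance of its subformula $\PQ[\alpha\R\beta]$, written out.

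\begin{lemma}\label{lem:derive}
If $\theta^\circ$ is classically valid, then $\varphi$ is derivable.
\end{lemma}
\begin{proof}
Write $\xi\rightsquigarrow\xi'$ if, for every context $C$, the derivability of $C(\xi)$ implies that of $C(\xi')$. This relation is reflexive, transitive, and preserved by contexts. Suppose that $\alpha_i\rightsquigarrow\alpha$ and $\beta_i\rightsquigarrow\beta$ for all $i$. Rule (U1) and $n$ applications of (U2) show that
\[
\PQ\langle\alpha_0,\dots,\alpha_{n-1},\beta_n\rangle\rightsquigarrow\PQ[\alpha\U\beta],
\]
where the left side is written out. In the same way, (R1) and (R2) show that
\[
\PQ\langle\beta_0,\dots,\beta_{n-1},\beta_n\land\alpha_n\rangle\rightsquigarrow\PQ[\alpha\R\beta].
\]
If $\beta$ is derivable, then $\top\rightsquigarrow\PQ[\alpha\R\beta]$ by (R3). Induction on $\varphi$ now gives $\theta^\circ\rightsquigarrow\varphi$, and $\theta^\circ$ is an axiom.
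\end{proof}

A \emph{stem} is a finite tree, labelled with finite sets of propositions, whose leaves all have the same depth. A \emph{completion} of a stem of depth $d$ is a tree-shaped Kripke structure whose part up to depth $d$ is the stem. A stem \emph{refutes} $\theta$ if $\theta$ is false at the root of each of its completions. The proof of the next lemma is a finite extension argument in the style of the Baire category theorem.

\begin{lemma}\label{lem:stem}
If $\theta^\circ$ is not classically valid, then some stem refutes $\theta$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Let $j_l$ be the number of next operators above $\gamma_l$ in $\chi$. The modal formula $\theta^\circ$ is false at the root of a finitely branching tree. Cutting this tree at a large enough depth gives a stem that refutes $\theta^\circ$ and whose depth is at least every $j_l$. We extend this stem once for each bad $\gamma_l$.

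Let $\gamma_l=\PQ\langle\beta_0,\beta_1,\dots\rangle$ be bad, where the $\beta_i$ are instances of the underivable proper subformula $\beta$ of $\varphi$. Let $d$ be the depth of the current stem, and put $i\coloneqq d+1-j_l$. By Lemma~\ref{lem:derive}, $\beta_i^\circ$ is not classically valid. By the induction hypothesis, some stem refutes $\beta_i$. Attach a copy of that stem below each leaf of the current stem, with its root as the only child of the leaf. In every completion of the result, $\beta_i$ is false at all nodes of depth $d+1$. So $\gamma_l$ is false at all nodes of depth $j_l$, whether $\PQ$ is $\E$ or $\A$. Later extensions preserve this.

Consider any completion of the final stem. For each $l$, the formula $\gamma_l$ implies its replacement at all nodes of depth $j_l$: either the replacement is $\top$, or $\gamma_l$ is false there. Since $\chi$ is monotone in its holes and $\theta^\circ$ is false at the root, $\theta$ is false at the root.
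\end{proof}

\begin{theorem}\label{thm:complete}
For every formula $\varphi$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is $\infty$-valid.
\item $\theta^\circ$ is classically valid for some instance $\theta$ of $\varphi$.
\item $\varphi$ is derivable.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:derive} shows that (2) implies (3), and Lemma~\ref{lem:calcsound} that (3) implies (1). Assume (1). Choose a finitely branching completion of each of the countably many stems, and let $\K$ be their disjoint union. The team with $\aleph_0$ copies of each root satisfies $\varphi$. By Lemma~\ref{lem:extract}, some instance $\theta$ is true at all roots. No stem refutes $\theta$, so Lemma~\ref{lem:stem} gives (2).
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:unrestricted}
$\VAL_\infty(\TCTL)$ is $\Sigma^0_1$-complete. Moreover, the $\infty$-valid formulae are recursively inseparable from the formulae that have a finite countermodel. Both statements hold already for the temporal operators $\E\X$, $\A\X$, and $\E\mathsf U$.
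\end{theorem}
\begin{proof}
Membership in $\Sigma^0_1$ follows from Theorem~\ref{thm:complete}. Let $\Sys=\Sys_M$. By Lemmas~\ref{lem:tm}, \ref{lem:tiling-to-valid}, and~\ref{lem:valid-to-tiling}, the formula $\phiU$ is $\infty$-valid if and only if $M$ accepts, and it has a finite countermodel if $M$ rejects.
\end{proof}

Consequently, validity is undecidable over every class of pairs $(\K,T)$ that contains all the finite ones. In contrast, the fragment used for Theorem~\ref{thm:main} becomes decidable over arbitrary structures.

\begin{theorem}\label{thm:xfg}
For formulae whose temporal operators are among $\PQ\X$, $\PQ\F$, and $\PQ\G$, with $\PQ\in\{\E,\A\}$, the problem $\VAL_\infty$ is $\mathrm{PSPACE}$-complete.
\end{theorem}
\begin{proof}
A modal formula is $\infty$-valid iff it is classically valid, which gives the lower bound.

For the upper bound we first remove $\G$. Obtain $\varphi^-$ from $\varphi$ by replacing each outermost subformula $\PQ\G\beta$ by $\top$ if $\beta$ is $\infty$-valid, and by $\bot$ otherwise. We claim that $\varphi$ is $\infty$-valid iff $\varphi^-$ is. One direction holds because $\varphi^-$ entails $\varphi$. For the other, let $\theta^\circ$ be classically valid as in Theorem~\ref{thm:complete}. If $\beta$ is not $\infty$-valid, the part of $\theta^\circ$ that comes from $\PQ\G\beta$ is a finite sequence whose last entry has the conjunct $\bot$. This part is false everywhere. So $\theta^\circ$ implies an instance of $\varphi^-$, and Lemma~\ref{lem:sound} proves the claim. By treating the subformulae $\PQ\G\beta$ from the inside out, we reduce the problem to linearly many queries about formulae without $\G$.

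Let $\varphi$ be such a formula. By Theorem~\ref{thm:complete}, it is $\infty$-valid iff it has a classically valid instance $\theta$. In $\theta$, each occurrence of a subformula of $\varphi$ is evaluated a definite number of steps from the root; here we regard $\PQ\F$ as a unary operator. Suppose that some number $t$ is not among these numbers, although a larger one is. Obtain $\theta'$ by decreasing by one the horizon of every $\PQ\F$ that starts before $t$ and ends after $t$. If $\theta'$ were false at the root of a tree, then subdividing all edges from depth $t-1$ to depth $t$ would make $\theta$ false there. So $\theta'$ is classically valid too.

Repeating this, we may assume that the numbers form an initial segment of $\N$. All horizons are then bounded by the size of $\varphi$. We can run through all such instances and test each of them for membership in KD, using polynomial space.
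\end{proof}

For the formula $\varphi$ of Example~\ref{ex:recurrence} we get $\varphi^-=\E\F(\neg p\lor\bot)$. So $\varphi$ is valid but not $\infty$-valid.

\section{Extensions of TeamCTL}\label{sec:extensions}

An $n$-ary \emph{first-order definable atom} $D$ is given by a first-order sentence $\psi_D$ over unary predicates $A_1,\dots,A_n$, possibly with equality. As in~\cite{KMVZ24}, its arguments $\alpha_1,\dots,\alpha_n$ are propositional formulae. Consider the first-order structure whose universe is $T$ and in which $A_j$ consists of the members at whose world $\alpha_j$ is true. Then $\K,T\models D(\alpha_1,\dots,\alpha_n)$ means that this structure is a model of $\psi_D$. We allow the empty universe, and we disregard atoms whose sentence has no model. The \emph{contradictory negation} is defined by $\K,T\models{\sim}\varphi$ iff $\K,T\not\models\varphi$. For an extension $\mathcal L$ of TeamCTL we consider the following problem.
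\problem{$\SAT(\mathcal L)$.}{An $\mathcal L$-formula $\varphi$.}{Is $\varphi$ satisfied by a non-empty team of a finite structure?}

\begin{definition}
An atom $D$ is \emph{tame} if, in every model of $\psi_D$, all substructures with at most one element are models of $\psi_D$.
\end{definition}

Downward closed atoms are tame. So are independence atoms, which hold in all teams with at most one member. The inclusion atom $p\subseteq q$ is not tame, and neither is the atom stating that the team is non-empty.

We first show that plain TeamCTL already has an undecidable satisfiability problem if teams are required to have two members.

\begin{lemma}\label{lem:two}
From a deterministic two-counter machine $M$ one can compute a TeamCTL-formula $\psi_M$ with the following properties.
\begin{enumerate}
\item If $M$ halts, then some instance of $\psi_M$ is true at a world of a finite structure.
\item If $\psi_M$ is satisfied by a team with at least two members, in any structure, then $M$ halts.
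\end{enumerate}
\end{lemma}
\begin{proof}
A configuration is a triple $C=(C_0,C_1,C_2)\in\N^3$ consisting of the state and the two counters. The initial configuration is $(0,0,0)$, and the halting state is $h$. We describe $M$ by finitely many rules $(g,v)$, where $g$ is a set of equations of the form $C_i=c$ and $v\in\mathbb Z^3$. The rule permits the step $C\to C+v$ if $C$ satisfies $g$ and $C+v\in\N^3$. This covers increments, decrements, and zero tests. We let halting configurations repeat forever. Every configuration has at most one successor.

We use propositions $a_b$ and $e_{i,b}$ for $b\in\{0,1\}$ and $i\in\{0,1,2\}$, and write $\bar b$ for $1-b$. Let $\shift(e,e',d)$ be $\A\F(e\land\A\X^de')$ if $d\ge0$, and $\A\F(e'\land\A\X^{-d}e)$ otherwise. Put
\begin{align*}
\step_b\coloneqq{}&a_b\land\A\X a_{\bar b}\land\bigwedge_i\neg e_{i,\bar b}\land\bigwedge_{i,b'}\A\G(\neg e_{i,b'}\lor\A\X\,\A\G\neg e_{i,b'})\\
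&\land\bigvee_{(g,v)}\Bigl(\bigwedge_{(C_i=c)\in g}\A\X^ce_{i,b}\land\bigwedge_i\shift(e_{i,b},e_{i,\bar b},v_i+1)\Bigr).
\end{align*}
If $\step_b$ is true at a world, then every path from this world \emph{describes} a step $C\to C'$ of $M$. By this we mean that $e_{i,b}$ occurs exactly at position $C_i$, and $e_{i,\bar b}$ exactly at position $1+C'_i$. Let
\begin{align*}
\psi_M\coloneqq{}&\E\X\Bigl(\step_0\land\bigwedge_ie_{i,0}\Bigr)
\land\E\X\,\E\Bigl[\Bigl(\bigwedge_b\E\X\,\step_b\Bigr)\U\Bigl(\bigwedge_b\E\X(\step_b\land\A\X^he_{0,b})\Bigr)\Bigr]\\
&\land\A\G\bigwedge_b\Bigl(\neg a_b\lor\bigwedge_i\A\F e_{i,b}\Bigr).
\end{align*}

(1) Let $C^0\to C^1\to\cdots$ be the run of $M$, where $C^n$ is halting and $n\ge1$. Take unlabelled worlds $r_0\to\dots\to r_n$. For each $t\le n$ and each $b$, add an edge from $r_t$ to the start of a new finite chain $(t,b)$ that ends in an unlabelled self-loop. This chain carries $a_b$ at position $0$, $a_{\bar b}$ at position $1$, $e_{i,b}$ at position $C^t_i$, and $e_{i,\bar b}$ at position $1+C^{t+1}_i$. It has no other labels. Then $\step_b$ is true at its start.

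An immediate induction shows that a formula true at a world with only one path has an instance true at that world. We use such instances at the starts of the chains and give the until the horizon $n-1$. This yields instances of the first two conjuncts that are true at $r_0$.

For the third conjunct, note that $r_0$ carries neither $a_0$ nor $a_1$. A world of $R^{t+1}(r_0)$ that carries $a_b$ is either position $0$ of the chain $(t,b)$ or position $1$ of the chain $(t-1,\bar b)$. In both cases $e_{i,b}$ occurs exactly $C^t_i$ steps later. So in entry $t+1$ of the $\A\G$ we give $\A\F e_{i,b}$ the horizon $C^t_i$.

(2) By downward closure, $\psi_M$ is satisfied by a team $\mset{w_0,w_1}$. The first two conjuncts, with downward closure and singleton equivalence, give an $n\ge1$ and worlds
\[
v_t\in R^{t+1}(w_{t\bmod2})\qquad(0\le t\le n)
\]
such that $\step_{t\bmod2}$ is true at $v_t$, all $e_{i,0}$ hold at $v_0$, and $\A\X^he_{0,n\bmod2}$ is true at $v_n$. Fix a path $\pi_t$ from each $v_t$, and let $C^t\to\hat C^t$ be the step that it describes. Then $C^0$ is initial and $C^n$ is halting.

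Let $t<n$ and $b\coloneqq(t+1)\bmod2$. The worlds $\pi_t(1)$ and $v_{t+1}$ are reached in $t+2$ steps from different members of the team, and both carry $a_b$. By the third conjunct, the team $\mset{\pi_t(1),v_{t+1}}$ satisfies each $\A\F e_{i,b}$. Apply this to the paths $\pi_t(1)\pi_t(2)\cdots$ and $\pi_{t+1}$. On these, $e_{i,b}$ occurs only at position $\hat C^t_i$ and $C^{t+1}_i$, respectively. Hence $\hat C^t=C^{t+1}$. So $C^0\to\dots\to C^n$ is a halting run.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\D$ be a finite set of first-order definable atoms.
\begin{enumerate}
\item If all atoms in $\D$ are tame, then $\SAT(\TCTL(\D))$ is $\mathrm{EXPTIME}$-complete.
\item Otherwise $\SAT(\TCTL(\D))$ is $\Sigma^0_1$-hard. So is $\SAT(\TCTL({\sim}))$.
\end{enumerate}
The same holds over arbitrary structures. For finite teams of finite structures, the problems in (2) are $\Sigma^0_1$-complete.
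\end{theorem}
\begin{proof}
(1) The lower bound is inherited from CTL. An induction on formulae shows that satisfaction passes from a team to each subteam with at most one member. For atoms this is tameness. In the other cases, restrict splits and witnessing functions to the subteam, and for $\A$ extend a given compatible function from the subteam to the team. Hence a satisfiable formula is satisfied by a singleton.

The empty team satisfies all tame atoms, and thus all formulae. On a singleton, the split is therefore classical disjunction. Each $D(\alpha_1,\dots,\alpha_n)$ is, on singletons, a fixed Boolean function of its arguments. Substituting this function gives a CTL-formula of polynomial size that is classically satisfiable iff the given formula is satisfiable.

(2) We construct a formula $\xi$ without temporal operators that is satisfied by some finite non-empty team, but by no singleton. For the contradictory negation, take $\xi\coloneqq({\sim}\bot)\lor({\sim}\bot)$. Now let $D\in\D$ be an $n$-ary atom that is not tame. We use the fact that a satisfiable first-order sentence over unary predicates has a finite model~\cite{BGG97}.

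If the empty structure is not a model of $\psi_D$, take $\xi\coloneqq D(\bar p)\lor D(\bar p)$ for a tuple $\bar p$ of distinct propositions. Both parts of a witnessing split must be non-empty. Two disjoint copies of a finite model of $\psi_D$ give a team that satisfies $\xi$.

Otherwise, some model of $\psi_D$ has an element whose one-element substructure is not a model. Let $\nu\in\{0,1\}^n$ record the predicates that hold of this element. Then $\psi_D$ also has a finite model $\mathfrak A$, say of size $m$, with an element of type $\nu$. Take disjoint $n$-tuples $\bar p^1,\dots,\bar p^m$ of distinct propositions and put
\[
\xi\coloneqq\bigwedge_{j=1}^mD(\bar p^j)\land\bigvee_{j=1}^m(\bar p^j=\nu),
\]
where $\bar p^j=\nu$ is the evident conjunction of literals. A singleton that satisfies $\bar p^j=\nu$ violates $D(\bar p^j)$, so no singleton satisfies $\xi$. To satisfy $\xi$, take $m$ distinct worlds. For each $j$, interpret $\bar p^j$ on them as a copy of $\mathfrak A$ in which the $j$-th world has type $\nu$.

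We may assume that $\xi$ and $\psi_M$ share no proposition. A non-empty team satisfying $\xi\land\psi_M$ has at least two members, so $M$ halts by Lemma~\ref{lem:two}(2). Conversely, suppose that $M$ halts. For each member of a finite non-empty team satisfying $\xi$, take a copy of the structure from Lemma~\ref{lem:two}(1), and give its distinguished world that member's values for the propositions of $\xi$. The team of distinguished worlds satisfies $\xi$, and it satisfies $\psi_M$ by Lemma~\ref{lem:sound}.

These arguments apply whether or not structures and teams are required to be finite. If both are, then membership in $\Sigma^0_1$ follows from the decidability of model checking for $\TCTL(\D,{\sim})$~\cite{KMVZ24}.
\end{proof}

\section{Expressive Power of TeamCTL}

In this section structures are finite. Following~\cite{KMVZ24}, let $\mathfrak F^t_\varphi$ be the class of pairs $(\K,T)$ with $\K,T\models\varphi$. Let $\mathfrak F^c_\varphi$ be the class of pairs such that $\varphi$ is true at all worlds occurring in $T$. Krebs et al.\ prove that $\mathfrak F^t_{\E\F p}$ is not of the form $\mathfrak F^c_\varphi$, and they conjecture the converse separation.

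\begin{theorem}\label{thm:conjecture}
There is no formula $\varphi$ with $\mathfrak F^t_\varphi=\mathfrak F^c_{\E\F p}$, even if only finite teams are considered. Hence CTL and TeamCTL are incomparable in expressive power.
\end{theorem}
\begin{proof}
Suppose that $\varphi$ is such a formula, with $n$ occurrences of literals. At a world with only one path, the truth of an instance depends only on the sequence of labels along the path, its \emph{trace}. If an instance of $\varphi$ is false on a trace, then there are at most $n$ positions such that it is false on every trace with the same labels at these positions. This follows by induction. A literal needs one position, a next operator shifts the positions, and a disjunction needs the positions for both disjuncts. A conjunction or a sequence formula is false because of a single false instance of a single operand, so it needs only the positions for that instance, suitably shifted.

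Consider the structure $v_n\to\dots\to v_0\to o$ with a self-loop at $o$, in which $p$ holds at $v_0$ and there are no other labels. Every finite team of copies of $v_0,\dots,v_n$ satisfies $\varphi$. By Lemma~\ref{lem:extract}, some instance $\theta$ is true at all of $v_0,\dots,v_n$. The team $\mset{o}$ does not satisfy $\varphi$, so $\theta$ is false at $o$ by Lemma~\ref{lem:sound}. Choose $j\in\{0,\dots,n\}$ outside the at most $n$ positions responsible for this. The traces of $v_j$ and $o$ differ only at position $j$. So $\theta$ is false at $v_j$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:flat}
Given $\varphi$, it is $\Pi^0_1$-complete to decide whether $\mathfrak F^t_\varphi=\mathfrak F^c_\psi$ for some CTL-formula $\psi$.
\end{corollary}
\begin{proof}
By singleton equivalence, the condition says that $\mathfrak F^t_\varphi=\mathfrak F^c_\varphi$, that is, that $\varphi$ is \emph{flat}. The inclusion from left to right always holds, by downward closure. The other inclusion can be tested on each finite structure by Lemma~\ref{lem:allteams}, with $Y$ the set of worlds at which $\varphi$ is true. So flatness is in $\Pi^0_1$.

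A formula is valid iff it is classically valid and flat. Map $\varphi$ to itself if it is classically valid, which is decidable, and to the non-flat formula $\E\F p$ otherwise. This reduces $\VAL(\TCTL)$ to flatness.
\end{proof}

\section{Conclusions}

Synchronicity alone makes reasoning in CTL undecidable. Validity for TeamCTL is $\Pi^0_1$-complete over finite structures. Over arbitrary structures it is $\Sigma^0_1$-complete and has a complete calculus. The decidability of satisfiability depends entirely on singleton teams: every first-order definable atom either preserves the reduction to singletons or makes the problem undecidable.

Three questions remain open here.
\begin{itemize}
\item Our lower bounds for validity combine $\A\X$ with nested occurrences of $\E\G$ or $\E\mathsf U$. For which other sets of operators is validity decidable? Over finite structures, the fragment with only $\X$ and $\F$ is a natural first case.
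\item If infinite teams are allowed, Theorem~\ref{thm:dichotomy}(2) gives only a lower bound. What are the exact degrees of these satisfiability problems?
\item Which properties are definable both in CTL and in TeamCTL? Corollary~\ref{cor:flat} rules out a decision procedure for TeamCTL-formulae, but not a syntactic characterisation.
\end{itemize}

\end{document}
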